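\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}

\title{On the length conjecture for fully augmented links}
\author{Claude}
\date{Autonomous unpublished manuscript}

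\begin{document}

\begin{abstract}
We prove the length conjecture to all orders for every hyperbolic fully augmented link and every insertion disjoint from its crossing discs. The insertion may also pass through any disc whose cusp satisfies an explicit shape bound. This gives the whole conjecture for augmented twist knots and for augmented pretzel links with at least four columns. The comparison rests on a uniqueness theorem for functionals on the skein module, which also identifies the Dehn-filled state integral with insertions with the unfilled one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume conjecture \cite{Kas,MM} asserts that the normalized colored Jones polynomial of a hyperbolic link $\cK$ grows, at $q=e^{2\pi i/n}$, at the exponential rate $\Vol(S^3\setminus\cK)/2\pi$. Its all-orders refinement identifies the full expansion in $\hbar=2\pi i/n$ with the perturbative series of a state integral, built from an ideal triangulation $\cT$ \cite{Dim,DG}.

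The \textit{length conjecture} of Agarwal, Gang, Lee and Romo \cite{AGLR} describes the effect of adding a light link $K$, of color $2$, to the heavy link $\cK$. The $3$d quantum trace map \cite{PP,GY} turns $K$ into an operator $\Tr_\cT(K)$ that can be inserted in the state integral. The conjecture says that the expectation value of this operator is the asymptotic expansion of $J_{n,2}(\cK\cup K;q)/J_n(\cK;q)$. The constant term records the complex lengths of the components of $K$.

Low orders were checked in \cite{AGLR} for the figure-eight knot. Panitch and Romo \cite{PR} extended the statement to links and to Dehn-filled state integrals. They proved it to first order for the twist knots $\cK_p$ with $p\geq6$ and the insertions $K_b^l$, $l\le2p$, where $K_b$ encircles the twist region. Their proof uses the asymptotics of Chen and Zhu \cite{CZ} and compares the two sides coefficient by coefficient.

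Such a comparison cannot reach all orders, and it needs a separate saddle point analysis for each family. We replace it by a uniqueness theorem, and we apply that theorem to links with any number and arrangement of twist regions. A \textit{fully augmented link} is obtained from a link diagram by encircling each twist region with an unknotted \textit{crossing circle}. We allow any number of crossings, possibly zero, to remain in each region. Each crossing circle bounds a twice-punctured \textit{crossing disc}. Its cusp is tiled by two congruent rectangles, whose aspect ratio we call the \textit{width} of the disc (Section~\ref{sec:poly}).

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:intro}
Let $\cK$ be any hyperbolic fully augmented link. Let $K$ be a framed link in its complement which is disjoint from every crossing disc of width greater than $\sqrt2$. Then
\[
\frac{J_{n,2}(\cK\cup K;q)}{J_n(\cK;q)}\bigg|_{q=e^{2\pi i/n}}
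\]
has an asymptotic expansion as $n\to\infty$. To all orders in $\hbar=2\pi i/n$, it is the expectation value of $\Tr_\cT(K)$ at the geometric saddle point of the state integral, Dehn-filled or not.
\end{thm}

The theorem covers all cables of the curves encircling the twist regions, which are the analogues of $K_b^l$. More generally, any link in the complement of the original diagram can be moved off the twist regions before the crossing circles are added, and the theorem then applies to it. For some families there is no condition on $K$ at all.

\begin{cor}\label{cor:intro}
The length conjecture holds, to all orders and for every insertion, for the hyperbolic fully augmented links with two crossing circles, in particular the augmented twist knots. It also holds for the augmented pretzel links with at least four columns.
\end{cor}

We do not prove the conjecture for all hyperbolic links. Even for fully augmented links, an insertion through a wide disc is treated only after multiplication by an explicit peripheral skein with nonzero classical value; see Theorem~\ref{thm:main} and Remark~\ref{rmk:open}.

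The uniqueness theorem holds for every hyperbolic link. It gives a perturbative form of the compatibility with Dehn filling conjectured in \cite{PR}.

\begin{thm}[See Theorem~\ref{thm:filled}]
If $S^3\setminus\cK$ has a geometric ideal triangulation, then all its geometric state integrals, Dehn-filled or not, assign the same expectation value to every skein.
\end{thm}

It also extends the theorem of \cite{PR} itself to all orders (Remark~\ref{rmk:twist}).

Several ingredients come from earlier work. The geometry of fully augmented links is due to Agol and D.~Thurston; see \cite{Pur}. Volume conjectures for the octahedral ones were studied in \cite{vdV,WY,IMP}, and insertions for fillings of fundamental shadow links in \cite{Shen}. Our expansion of a crossing circle is a Newton interpolation like those of Habiro and Masbaum \cite{Mas}. The resulting sum is a discrete form of Rivin's variational principle \cite{Riv}, and is close in spirit to the integrals over angle structures of \cite{KLV}. The invariance of the perturbative series without insertions is proved in \cite{GSW}, and peripheral insertions in the $3$d-index are considered in \cite{GY2}.

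\subsection*{Organization of the paper}
Section~\ref{sec:statement} fixes conventions and states the conjecture. Section~\ref{sec:skein} proves the uniqueness theorem and describes the polyhedra that we use. Section~\ref{sec:jones} writes the colored Jones polynomial with insertions as a sum over angle structures and estimates it. Section~\ref{sec:state} treats the state integral, and Section~\ref{sec:proof} compares the two sides. Section~\ref{sec:filled} concerns Dehn filling.

\section{Statement of the length conjecture}\label{sec:statement}

We follow the conventions of \cite[Section 2]{PR}.

\subsection{Colored Jones polynomials}
Put $r=n-1$, $\hbar=2\pi i/n$ and $A=q^{1/4}=e^{\hbar/4}$. The invariant $J_{n,2}(\cK\cup K)$ is the Kauffman bracket of $\cK\cup K$, with each component of $\cK$ cabled by the Chebyshev polynomial $S_r$. We write
\[
\cJ(K)=\frac{J_{n,2}(\cK\cup K)}{J_n(\cK)},
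\]
cancelling the common factor $[n]$ before evaluating at the root of unity. A meridian of $\cK$ multiplies $\cJ$ by $-A^{2n}-A^{-2n}=2$.

\subsection{$3$d quantum trace map}\label{sec:trace}
We use the map of Panitch and Park, as normalized in \cite[Section 2.4]{PR}. The triangulated manifold is cut into face suspensions. Each is a ball whose boundary carries six oriented \textit{markings}, running from three sources to two sinks. The markings divide the boundary into three quadrilaterals, one around each ideal vertex.

A link splits into a sum of stated tangles. The skein relations reduce these to \textit{corner arcs}, which join two markings near a common sink or source. Corner arcs with certain mixed states are \textit{bad}, and are set to zero. Each marking has a variable, and the three variables at a sink $A$-commute cyclically. A corner arc joining $a$ and $b$, with both states equal to $\epsilon$, acts by
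\begin{equation}\label{eq:corner}
\bigl(-(-A^2)^{-1/2}[ab]\bigr)^{\epsilon}\ \text{on the left (sink)},\qquad (ab)^\epsilon\ \text{on the right (source)}.
\end{equation}
Brackets denote Weyl ordering. The result $\Tr_\cT(K)$ is a Laurent polynomial in the square-root shape parameters. At $A=1$ it is the classical trace \cite{PP}.

\subsection{State integrals}\label{sec:SI}
Let the logarithmic shapes act by $\hat Y_j=Y_j$ and $\hat Y_j''=\hbar\partial_{Y_j}$. Products in Section~\ref{sec:trace} are read in reverse, so that the sink side acts first. The state integral with insertion $O$ is, up to a constant, the formal saddle point expansion of
\[
Z(X;O)=\int e^{Q(Y,X)/\hbar}\;O\prod_j\psi_\hbar(Y_j)\,dY .
\]
Here $\psi_\hbar$ is the quantum dilogarithm and $Q$ is the quadratic polynomial of \cite[Definition 2.7]{PR}, whose quadratic part is real. It respects the relations of the quantum gluing module \cite{Dim,AGLR}. Let $\hat U_i,\hat V_i$ be the logarithmic holonomies of the meridian and longitude of the $i$th cusp. Integration by parts gives
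\begin{equation}\label{eq:UV}
Z(X;\hat U_iO)=2X_iZ(X;O),\qquad Z(X;\hat V_iO)=\hbar\,\partial_{X_i}Z(X;O).
\end{equation}

To fill the first cusp along the slope $(\fp,\fq)$, choose integers with $\fh\fq-\fs\fp=1$ and put
\[
\kappa_j(X_1)=\exp\Bigl(\frac{\fp X_1^2+2\pi iX_1}{\fq\hbar}+j\,\frac{X_1-i\pi\fs}{\fq}-\frac{j^2\fs\hbar}{4\fq}\Bigr).
\]
The filling kernel of \cite{GRY} and \cite[Section 2.3]{PR} has two summands. Up to constants, they are $\kappa_1-\kappa_{-1}$ and its image under $X_1\mapsto-X_1$. As in \cite{PR}, we integrate $Z$ against the first; our arguments apply equally to the second.

\begin{defn}
A \textit{geometric presentation} of $\cK$ is an ideally triangulated manifold $(M,\cT)$ with $M$ or $M(\fp,\fq)$ equal to $S^3\setminus\cK$, subject to one condition. With $X_i=0$ at the cusps of $\cK$, the state integral must have a nondegenerate saddle point with all $-\pi<\operatorname{Im}Y_j<0$. We write $\cI(K)\in\mathbb C[[\hbar]]$ for the ratio of its expansions there, with and without $\Tr_\cT(K)$.
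\end{defn}

The shapes at this saddle point describe the complete hyperbolic structure on $S^3\setminus\cK$. If there is a filling, its core is a closed geodesic.

\subsection{The length conjecture}

\begin{conj}[\cite{AGLR,PR}]
For every hyperbolic link $\cK$, every geometric presentation, and every even framed link $K$, the sequence $\cJ(K)$ has the asymptotic expansion $\cI(K)$.
\end{conj}

Here even means trivial in homology mod $2$. We will not need this assumption.

\section{Skein modules and polyhedra}\label{sec:skein}

\subsection{A uniqueness theorem}
In this subsection $\cK$ is any hyperbolic link, and $M$ comes from a geometric presentation. We take skein modules over the ring $\cO$ of rational functions of $A^{1/2}$ regular at $1$. A \textit{functional} is an $\cO$-linear map from $\Sk(M)$ to the ring of bounded sequences in $n$, taken modulo sequences that are $O(n^{-k})$ for all $k$. This ring has no $\hbar$-torsion, and it contains $\mathbb C[[\hbar]]$ by Borel's lemma.

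The quotient $\mathcal R=\Sk(M)/(A-1)$ is an algebra under disjoint union. A spin structure identifies it with the coordinate ring of the $\mathrm{SL}(2,\mathbb C)$ character scheme \cite{Bar,PS}. Let $\chi:\mathcal R\to\mathbb C$ be a lift of the hyperbolic holonomy of $S^3\setminus\cK$ with value $2$ on every meridian of $\cK$. There are two such characters, and they are complex conjugate.

A functional $\phi$ \textit{satisfies the boundary conditions} if $\phi(\rho\cdot w)=0$ for all skeins $w$ and the following peripheral skeins $\rho$:
\begin{equation}\label{eq:bc}
\mu_i-2,\qquad m+A^2+A^{-2},\qquad l\,(m+A^4+A^{-4}).
\end{equation}
The $\mu_i$ are the meridians of $\cK$. The last two skeins are present only if there is a filling. Then $m$ is the filling slope, $l$ meets it once, and the left factor of a product is nearer the boundary. These two relations hold in a solid torus, so every functional pulled back from $M(\fp,\fq)$ satisfies them.

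\begin{thm}\label{thm:unique}
Let $\phi$ and $\phi'$ satisfy the boundary conditions and agree on the empty link. Let $\mathfrak a\subset\ker\chi$ be an ideal such that $\chi$ is the only common zero of $\mathfrak a$ and the $\mu_i-2$. Suppose that, for all $k$, each element of $\mathfrak a^k$ lifts to a skein on which $\phi-\phi'$ is $O(\hbar^{k/2})$. Then $\phi=\phi'$.
\end{thm}

\begin{proof}
If there is a filling, both functionals also vanish on $\rho_0\cdot\Sk(M)$, where
\[
\rho_0=\frac{l(m+A^4+A^{-4})-(m+A^2+A^{-2})l}{A-1}.
\]
Resolving the crossing in $lm-ml$ shows that $\rho_0$ has coefficients in $\cO$. At $A=1$ it is a nonzero multiple of $\sinh(\Gamma_l/2)\sinh(\Gamma_m/2)$, where $\Gamma$ denotes logarithmic holonomy. The first factor is nonzero at $\chi$, because the core is a closed geodesic.

We claim that $\rho_0$ and the $\mu_i-2$ span the cotangent space at $\chi$. The tangent space is $H^1(M;\mathrm{Ad})$. A class killed by $d\rho_0$ does not change $\Gamma_m$. Its restriction to the filled torus therefore extends over the solid torus, and by Mayer--Vietoris the class comes from $S^3\setminus\cK$. There the character scheme is smooth at $\chi$, with the meridian traces as local coordinates (Thurston; see \cite[Appendix B]{BP}). This proves the claim.

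The quotient of $\mathcal R$ by $\mathfrak a^k$, $\rho_0$ and the $\mu_i-2$ is thus a local Artinian ring with zero cotangent space, so it is $\mathbb C$. Hence every skein $w$ is a sum of a multiple of the empty link, boundary relations, a lift as in the hypothesis, and a skein $(A-1)w'$. It follows that
\[
(\phi-\phi')(w)=O(\hbar^{k/2})+(A-1)(\phi-\phi')(w').
\]
Repeat this for $w'$, and so on, $k$ times. We get $(\phi-\phi')(w)=O(\hbar^{k/2})$ for every $k$.
\end{proof}

We verify the last hypothesis as follows. A \textit{factor} is a finite linear combination of links in given positions. It is \textit{null} if $\chi$ vanishes on it. The union of factors in disjoint positions is defined multilinearly. We call $\phi$ \textit{concentrated} at $\chi$ if
\begin{equation}\label{eq:conc}
\phi(f_0\cup f_1\cup\dots\cup f_k)=O(\hbar^{k/2})\quad\text{whenever $f_1,\dots,f_k$ are null.}
\end{equation}
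We use the same terms for tangles, calling $f$ null when $\phi(f)\to0$.

\begin{lem}\label{lem:move}
Consider a class of tangles with local skein relations, in which a crossing change or an exchange of adjacent endpoints changes a tangle by a multiple of $A-1$. Suppose that \eqref{eq:conc} holds for fewer than $k$ null factors. Then, modulo $O(\hbar^{k/2})$, its left side is unchanged if each factor is isotoped and rewritten as though the others were absent.
\end{lem}

\begin{proof}
Finitely many times, a term of one factor passes through a term of another. Each passage contributes $A-1$ times a union in which at least $k-2$ null factors are intact. Absorb the rest into $f_0$.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $u_0,\dots,u_k$ range over finite sets of integer vectors, and put
\[
g(z,\hbar)=\sum_{u_0,\dots,u_k}\ \prod_{i=0}^kp_{i,u_i}(z,\hbar)\cdot\exp\Bigl(\sum_{j\geq1}\hbar^jP_j(z;u_0,\dots,u_k)\Bigr).
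\]
Assume that all terms are analytic near $(z^0,0)$, or are formal power series there, and that $P_j$ is a polynomial of degree at most $j+1$ in the $u_i$. Suppose that the symbols $\sum_up_{i,u}(z,0)$ vanish at $z^0$ for $i\geq1$. Then $g=O\bigl((|z-z^0|+|\hbar|^{1/2})^k\bigr)$.
\end{lem}

\begin{proof}
The coefficient of $\hbar^j$ in the exponential has degree at most $2j$, so each of its monomials involves at most $2j$ of the $u_i$. Hence the coefficient of $\hbar^j$ in $g$ is a sum of terms, each divisible by at least $k-2j$ of the vanishing symbols.
\end{proof}

\subsection{The polyhedra of a fully augmented link}\label{sec:poly}
Let $\cK$ be a hyperbolic fully augmented link with $t\geq2$ crossing circles. Enclose each crossing disc, together with its twist region, in a \textit{box}. Shrinking the boxes to points gives a $4$-valent plane graph $G$.

The complement of $\cK$ is the union of a convex right-angled ideal polyhedron $P$ and its mirror image \cite[Section 2]{Pur}. The polyhedron $P$ has a vertex for each edge of $G$. For each vertex $v$ of $G$ it has one more vertex, the \textit{apex}, adjacent to the four edges at $v$. Its white faces are the regions of $G$. Its shaded faces are triangles, two at each apex, which come from the crossing discs. Let $M_0$ be the complement of the crossing discs in $S^3\setminus\cK$. It is the double of $P$ along the white faces.

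Coning both polyhedra from the same vertex gives a geometric triangulation. Its saddle point is nondegenerate \cite{NZ}, so $\cK$ has an unfilled geometric presentation.

Send the apex of $v$ to infinity. Its four neighbors become the corners of a rectangle $Q_v$, which contains all the other vertices. Call a side of $Q_v$ \textit{lateral} if the vertical face above it is white. The \textit{width} $w_v$ is the length of a lateral side divided by that of an adjacent side. The pyramid over $Q_v$ has dihedral angle $\eta_v^0=\arctan w_v$ along the lateral sides, and $\pi/2-\eta_v^0$ along the other two.

Removing all the pyramids leaves a convex ideal polyhedron $P'$ with $2t$ vertices, flat if $t=2$. Its faces are the $Q_v$ and the regions of $G$; a bigon region collapses to an edge. Given numbers $\eta_v$, assign $\eta_v$ to the lateral sides of $Q_v$ and $\pi-\eta_v$ to its other sides. Let $\theta_e$ be the total assigned to an edge $e$. At $\eta=\eta^0$, this is the exterior dihedral angle of $P'$.

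Choose a vertex $0$ of $P'$ and triangulate the faces, coning from $0$ in those that contain it. Put $\theta_e=0$ on the diagonals. If $t\geq3$ and the $1$-skeleton of $P'$ is bipartite, use a $Q_v$ not containing $0$ to ensure that each color class contains a diagonal.

Now send $0$ to infinity. The triangles not containing $0$ become Euclidean triangles, and we call them and the edges not containing $0$ \textit{finite}. Let $\ell_e$ be the length of a finite edge, and put $\ell_e=1$ for the other edges. The angles $\alpha_{\Delta,e}$, opposite to $e$ in the finite triangle $\Delta$, satisfy
\begin{equation}\label{eq:angles}
\sum_{e\subset\Delta}\alpha_{\Delta,e}=\pi,\qquad \theta_e+\sum_{\Delta\supset e}\alpha_{\Delta,e}=\pi\quad(e\text{ finite}).
\end{equation}

Let $\Omega$ be the polytope of all $z=(\alpha,\eta,x)$ satisfying \eqref{eq:angles}, $\alpha\geq0$ and $0\le\eta_v\le x_v\le\pi-\eta_v$. With $\Lambda(y)=-\int_0^y\log|2\sin s|\,ds$, define
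\[
\cV(z)=\sum\Lambda(\alpha_{\Delta,e})+\sum_vW(\eta_v,x_v),\qquad W(\eta,x)=2\Lambda(\eta)+\Lambda(x-\eta)-\Lambda(x+\eta).
\]

\begin{lem}\label{lem:max}
The function $\cV$ has a unique maximum on $\Omega$. It is the interior point $z^0$ given by the geometric angles and $x_v=\pi/2$, and the Hessian there is negative definite.
\end{lem}

\begin{proof}
The sum of $\Lambda$ over the angles of a triangle has negative definite Hessian \cite{Riv}. The function $W$ is the sum of two such terms, for the triangles $(\eta,x-\eta,\pi-x)$ and $(\eta,\pi-x-\eta,x)$. So it suffices to show that $z^0$ is critical.

By the law of sines, the differential of $\sum\Lambda(\alpha)$ at $z^0$ is $\sum_e\log\ell_e\,d\theta_e$. The product of the lateral lengths of $Q_v$, divided by the product of the other two, is a M\"obius invariant, so it equals $w_v^2$. The tangent plane inequality therefore reads
\begin{equation}\label{eq:tangent}
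\sum\Lambda(\alpha_{\Delta,e})\le\Vol(P')+\sum_v2(\eta_v-\eta_v^0)\log w_v .
\end{equation}
At $z^0$ we have $\partial_xW=0$ and $\partial_\eta W=-2\log\tan\eta_v^0=-2\log w_v$, as required.
\end{proof}

\section{Colored Jones polynomials of fully augmented links with insertions}\label{sec:jones}

Write $\{k\}=2\sin(\pi k/n)$ and $\{k\}!=\{1\}\cdots\{k\}$. For $0\le k\le r$ these factorials are positive, and $\{k\}!\{r-k\}!=n$.

\subsection{Clasps}
A \textit{clasp} is the Jones--Wenzl projector on $r$ strands \cite{KL}. Let $D$ be a diagram containing clasps, and divide its bracket by that of one closed clasp. The quotient has a finite value $\langle D\rangle'$ at our root of unity, which can be computed by cutting $D$ open at any one clasp.

\begin{lem}\label{lem:clasp}
Let $D$ have at least two clasps.
\begin{enumerate}
\item The value $\langle D\rangle'$ vanishes if two cyclically adjacent legs of a clasp are capped off. It is unchanged if a clasp is rotated by one leg.
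\item If $D$ has no crossings and no closed loops, then $\langle D\rangle'\geq0$.
\item Suppose that $D$ consists of noncrossing chords of a polygon, with a clasp at each of its $N\geq3$ vertices. Then $\langle D\rangle'=1$ if $D$ is the \emph{necklace}, which has $r$ strands along each side. Otherwise $\langle D\rangle'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut at another clasp. The partial trace of a clasp is a multiple of $[n]=0$, so all caps kill it. The rotated clasp is therefore a multiple of the clasp. By Wenzl's recursion, the multiple is the coefficient $1/[r]=1$ of the rotated identity diagram. In particular, a crossing between adjacent legs can be removed at the cost of $A^{\pm1}$.

For (2), a strand from a clasp to itself can be lifted and turned into a cap, so we may assume that there is none. If there are two clasps, the value is $1$. Otherwise expand one clasp. Its coefficients are positive by Wenzl's recursion, since $[1],\dots,[r]>0$, and no closed loop appears. Now use induction.

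For (3), two clasps joined by $r$ parallel strands merge into one, and a further parallel strand becomes a cap. Some vertex is joined only to its two neighbors. For a nonzero value it must send $r$ strands to each. Merge it into a neighbor and use induction.
\end{proof}

We also note how a strand crosses a \textit{band} of $m\geq1$ parallel strands between two clasps. Only two resolutions of the crossings contain no cap. They have coefficients $A^{m}$ and $A^{-m}$. In each, the band has $m-1$ strands, and the two halves of the crossing strand run along it to different clasps. We call this the \textit{band rule}.

\subsection{A sum over angle structures}
Put a clasp on each edge of $G$, that is, at each vertex of $P'$. Smoothing the vertices of $G$ into a single circle gives a cycle of edges of $P'$ that visits each vertex once. Number the vertices $0,\dots,2t-1$ along it. The cycle divides the triangulated sphere $\partial P'$ into an inner and an outer polygon.

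We use Muller's skein algebra of the polygon \cite{Mul}. It is spanned by tangles over the polygon with ends at its vertices, modulo the Kauffman relations and the vanishing of caps. Its basis consists of the Weyl-ordered products of noncrossing chords $y_{ij}$. It embeds in the quantum torus generated by the chords of any triangulation. We use the fan at $0$, and write $y^u$ for the Weyl-ordered Laurent monomials in its chords. Only the chords $y_{0k}$ need to be inverted.

Let $\mathbf m$ assign multiplicities $m_e\geq0$ to the edges of the triangulation of $\partial P'$. Each strand along the cycle is counted as either inner or outer. Let $U=\sum U_uy^u$ be an element of the polygon algebra, placed above the inner polygon. Suppose that every clasp has $2r$ legs in $U\cup\mathbf m$.

\begin{prop}\label{prop:sum}
We have
\begin{equation}\label{eq:sum}
\langle U\cup\mathbf m\rangle'=\gamma\sum_uU_u\sum_aA^{B(u;a,\mathbf m)}\prod_{\Delta\text{ finite}}\frac{n}{\prod_{e\subset\Delta}\{a_{\Delta,e}\}!}.
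\end{equation}
The inner sum is over the integers $a_{\Delta,e}\geq0$ with
\begin{equation}\label{eq:flows}
\sum_{e\subset\Delta}a_{\Delta,e}=r,\qquad m_e+u_e+\sum_{\Delta\supset e}a_{\Delta,e}=r\quad(e\text{ finite}),
\end{equation}
where $u_e=0$ for finite edges off the cycle. The form $B$ is bilinear in $u$ and $(a,\mathbf m)$. The constant $\gamma$ has modulus one, and depends only on the numbers of inner, outer and $U$ legs at each clasp.
\end{prop}

\begin{proof}
Let $0<i<k<j$. The Ptolemy relation writes $y_{ij}$ as the sum of two monomials which $A^4$-commute. By the quantum binomial theorem, inside any Weyl-ordered monomial of a triangulation containing the triangles $0ij$ and $ikj$ we may substitute
\begin{equation}\label{eq:flip}
y_{ij}^{\,g}\ \longmapsto\sum_{a+b=g}\begin{bmatrix}g\\a\end{bmatrix}y_{ik}^a\,y_{kj}^b\,y_{0i}^b\,y_{0j}^a\,y_{0k}^{-g}.
\end{equation}
Applying this to the finite diagonals, beginning with those nearest to $0$, expands any basis element in the fan.

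On elements with $2r$ legs at each vertex, let $\mathrm{CT}$ be the coefficient of the necklace in this expansion. We claim that $\mathrm{CT}$ kills every other basis element. A diagonal $y_{0j}$ that occurs keeps a positive exponent. If none occurs, take a diagonal $y_{ij}$ that does occur, with $j-i$ minimal. Every vertex between $i$ and $j$ already has $2r$ legs along the sides, and \eqref{eq:flip} adds to one of these sides. In neither case can the necklace appear, and a basis element without diagonals is its own expansion. By Lemma~\ref{lem:clasp}(3), attaching the clasps therefore computes $\mathrm{CT}$ up to a phase.

Now fold the outer polygon underneath the inner one. This puts a half twist in the outer legs at each clasp, which contributes a phase depending only on the numbers of legs. The same is true of the passage from crossingless diagrams to Weyl ordering. So the left side of \eqref{eq:sum} is $\gamma\,\mathrm{CT}(U\,[\mathbf m_{\rm in}][\mathbf m_{\rm out}])$.

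Expand the last two factors by \eqref{eq:flip}, and label the sides $ik,kj,ij$ of each finite triangle by $a,b,r-g$. The product is the necklace exactly when \eqref{eq:flows} holds, since the exponents of the $y_{0k}$ are then fixed by the numbers of legs. The binomial coefficient vanishes if $a,b\le r<g$. Working inward from the cycle, we see that all $g\le r$ in a nonzero term. The coefficient is then $n/(\{a\}!\{b\}!\{r-g\}!)$. Finally, the necklace is central, so reordering the three monomials gives a power of $A$ that is bilinear in $u$ and the inner exponent.
\end{proof}

For $U=1$, Lemma~\ref{lem:clasp}(2) shows that we may take $\gamma=1$. In that case \eqref{eq:sum} is a sum of positive terms.

\subsection{Expanding the crossing circles}\label{sec:boxes}
Consider a box with two Jones--Wenzl projectors at the top and two at the bottom, each on at most $r$ strands. Let $\Pi_k$ have $L-k$ strands on the left, $R-k$ on the right, $D$ parallel diagonal strands, and $k$ strands joining each of the top and bottom pairs. Here $0\le k\le\min(L,R)$. Put
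\[
L+R+D=2r-s,\qquad \lambda_k=-2\cos\frac{\pi(2k+s+1)}{n}.
\]
If $c$ denotes a loop around the box, then
\begin{equation}\label{eq:loop}
c\,\Pi_k=\lambda_k\Pi_k+\{L-k\}\{R-k\}\,\Pi_{k+1}.
\end{equation}
It suffices to check the corresponding identity for $k=0$ and generic $A$. On the fusion channel of color $2r-s-2i$, the loop acts by $\lambda_i$. The theta and tetrahedron formulas of \cite{KL} show that $\Pi_1$ is $-[i][2r-s-i+1]/([L][R])$ times $\Pi_0$ there. These two facts give \eqref{eq:loop}.

The polynomial $\Phi(c)=\prod_{i=0}^r(c-\lambda_i)$ differs by a constant from the Chebyshev polynomial $T_n$, so $\Phi'=nS_r$. Also $\Phi(c)\Pi_0=0$ by \eqref{eq:loop}, and
\[
\frac{\Phi(c)}{c-\lambda_j}=\sum_{k=0}^r\ \prod_{i>k}(\lambda_j-\lambda_i)\prod_{i<k}(c-\lambda_i).
\]
Since $\lambda_j-\lambda_i=\{i-j\}\{i+j+s-r\}$, we obtain, for any polynomial $g$,
\begin{equation}\label{eq:newton}
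S_r(c)g(c)\Pi_0=\frac1n\sum_{j,k}g(\lambda_j)\,\frac{\{L\}!\{R\}!}{\{L-k\}!\{R-k\}!}\prod_{i=k+1}^r\{i-j\}\{i+j+s-r\}\ \Pi_k .
\end{equation}
A term vanishes unless $k\geq\max(j,r-s-j)$.

Let $\sigma$ be the half twist of all the strands. It commutes with $c$. The element $\sigma^e\Pi_k$ is a phase times $\Pi'_k$, plus terms with larger $k$. The prime indicates that the top projectors are interchanged if $e$ is odd. So $\sigma^e\Pi_0=g(c)\Pi_0'$ for some polynomial $g$, and \eqref{eq:loop} gives
\begin{equation}\label{eq:g}
|g(\lambda_j)|=\frac{\{L\}!\{R\}!}{\{L'\}!\{R'\}!}\cdot\frac{\{L'-j\}!\{R'-j\}!}{\{L-j\}!\{R-j\}!}.
\end{equation}

A box of $\cK$ with $e_v$ signed crossings is the case $L=R=r$, $D=s=0$. Then $g(\lambda_j)$ is the usual twist eigenvalue, a constant phase times $e^{\pi ie_v(j-r/2)^2/n}$. Put $h=r-k$. Up to that phase, the box equals $\sum_{h\le j\le r-h}\omega_v(h,j)\,\Pi_{r-h}$, where
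\begin{equation}\label{eq:omega}
\omega_v(h,j)=\frac{n^2\,e^{\pi ie_v(j-r/2)^2/n}}{\{h\}!^2\,\{j-h\}!\,\{r-h-j\}!}.
\end{equation}
The diagram $\Pi_{r-h}$ has a band of $h$ strands on each lateral side of $Q_v$, and a band of $r-h$ strands on each other side.

Suppose now that $d$ light strands pass through the crossing disc. By an isotopy we let them twist together with the heavy strands, so that the box is $S_r(c)\sigma^{e_v}$ on $2r+d$ strands. Let $c^\circ$ be a loop around the heavy strands alone, and put
\[
G_d(y)=\prod_{i=0}^{d-1}\bigl(y+A^{4i+2}+A^{-4i-2}\bigr).
\]

\begin{lem}\label{lem:through}
After insertion of $G_d(c^\circ)$, the box is a combination of finitely many sums over $(h,j)$, with bounded coefficients. In each, the bands are those of $\Pi_{r-h}$, with multiplicities changed by fixed integers, and they are accompanied by a fixed tangle. The weight is \eqref{eq:omega}, with the arguments of the factorials changed by fixed integers, multiplied by a function $\beta(j)$. This function is polynomially bounded in $n$, and is bounded for $n/4\le j\le3n/4$. There may also be boundedly many further terms, with bounded $h$ and $r-j$ and polynomially bounded weights.
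\end{lem}

\begin{proof}
By \eqref{eq:loop}, $G_d(c^\circ)$ replaces the heavy strands by $\{d\}!^2\,\Pi_d$. This has $d$ arcs joining the top clasps and $d$ joining the bottom ones. The Kauffman relation expresses two disjoint arcs in terms of their two other connections. Apply it to each light strand together with one top arc and one bottom arc, working in $d$ separate layers in front of the heavy strands.

Now every strand through the disc runs from a top clasp to a bottom clasp. Resolve the crossings among the new arcs, and reorder the legs. We obtain diagrams $\Pi_0$ with $r-d\le L,R\le r$ and $0\le s\le2d$, composed with fixed tangles above and below the disc. The half twists slide past these tangles, turning them over.

Apply \eqref{eq:newton} and \eqref{eq:g}. For $j+s\le r$, the product in \eqref{eq:newton} equals
\[
\frac{n\{j+1\}\cdots\{j+s\}}{\{r-h-j\}!\,\{j-h+s\}!}.
\]
The remaining $j$ give the further terms. The bounds on $\beta$ follow because $\{d\}!\{L\}!/n=\{d\}!/\{r-L\}!$ is bounded, and likewise for $R$.
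\end{proof}

\subsection{Asymptotics}\label{sec:asym}
By \eqref{eq:sum} and \eqref{eq:omega}, the normalized invariant of $\cK$ is, up to a phase, the sum of
\[
F(a,h,j)=\prod_v\omega_v(h_v,j_v)\prod_\Delta\frac n{\prod_e\{a_{\Delta,e}\}!}.
\]
The points $z=\frac\pi n(a,h,j)$ lie within $O(1/n)$ of $\Omega$.

The equations \eqref{eq:flows} can be solved in integers, of any sign, whenever every clasp has $2r$ legs. For $t\geq3$ this holds with $h$ fixed, because they form a balanced transportation problem on the connected graph of finite triangles and edges. For $t=2$ they reduce to one equation, which determines $h_1-h_2$. Thus the sum runs over a translate of a fixed lattice, and an insertion only translates it further.

Comparing a sum with an integral gives
\[
1/\{k\}!=\exp\bigl(\tfrac n\pi\Lambda(\tfrac{\pi k}n)+O(\log n)\bigr)
\]
uniformly for $0\le k\le r$. For $k/n$ in a compact subset of $(0,1)$, the Euler--Maclaurin formula gives
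\[
1/\{k\}!=n^{-1/2}\exp\bigl(\tfrac n\pi\Lambda(\tfrac{\pi(k+1/2)}n)\bigr)\bigl(1+O(1/n)\bigr).
\]
By Lemma~\ref{lem:max}, the terms outside any neighborhood of $z^0$ are exponentially small relative to $\sum|F|$. After rescaling $z-z^0$ by $\sqrt n$, the rest is a Riemann sum for the Gaussian integral with quadratic form
\begin{equation}\label{eq:gauss}
-\tfrac12\operatorname{Hess}\cV(z^0)-i\sum_ve_v\,dx_v^2 .
\end{equation}
Its real part is positive definite, so the integral is nonzero. Therefore
\begin{equation}\label{eq:moments}
\sum|F|\,|z-z^0|^k=O(n^{-k/2})\,\Bigl|\sum F\Bigr|\qquad(k\geq0).
\end{equation}
In particular, $\cJ$ is defined for all large $n$.

A \textit{light tangle} is a fixed framed tangle in the complement of the bands, with ends on the clasps, together with fixed integer changes $\delta$ of the band multiplicities. It is \textit{balanced} if every clasp still has $2r$ legs. As coefficients we allow Laurent polynomials in $A^{r/2}$ and the $A^{h_v/2}$ over $\cO$. Every link in $M_0$ can be moved off the boxes, and is then a balanced light tangle.

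The band rule removes all crossings of a light tangle with the bands. What remains can be lifted off the plane and moved above the inner polygon, where it is an element $U$ of the polygon algebra. Bands with too few strands for this are treated as part of the tangle, which leaves finitely many cases. So Proposition~\ref{prop:sum} applies for all $h$, with polynomially bounded coefficients. Again the terms away from $z^0$ are exponentially small, also for the weights of Lemma~\ref{lem:through}.

We may therefore define $\cJ$ on balanced light tangles by restricting $(h,j)$ to a small neighborhood of the maximum. For links in $M_0$ this changes $\cJ$ by an exponentially small amount.

\begin{prop}\label{prop:conc}
On balanced light tangles, $\cJ$ has a limit $\chi_0$ and satisfies \eqref{eq:conc}. Moreover, suppose that $f_0$ is a combination of links meeting the $v$th crossing disc at most $d_v$ times, and that $f_1,\dots,f_k$ are null factors in $M_0$. Then
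\begin{equation}\label{eq:key}
\cJ\Bigl(\prod_vG_{d_v}(c_v^\circ)\cup f_0\cup f_1\cup\dots\cup f_k\Bigr)=O(\hbar^{k/2}).
\end{equation}
\end{prop}

\begin{proof}
For a single tangle, translate the lattice in \eqref{eq:sum} back to that of $F$. The summand becomes $F$ times a function analytic near $(z^0,0)$, times a quotient of two constants $\gamma$. This quotient converges, as one sees by taking the tangle to consist of strands split off from the bands. Hence the limit exists, by \eqref{eq:moments}.

For \eqref{eq:conc} we use induction on $k$. Split off from each band a separate supply of strands for each factor. Make it large enough that all terms of the factor have the same $\delta_i$, and that the band rule uses only these strands. By Lemma~\ref{lem:move}, we may replace each $f_i$ by an element $U_i$ of the polygon algebra, and the union by the product $U_0\cdots U_k$.

Expand each $U_i$ in monomials $y^{u_i}$, and translate the lattice by a vector depending linearly on $\sum(u_i,\delta_i)$. The summand divided by $F$ then consists of the coefficients of the $U_i$, a common phase, powers of $A$ with bilinear exponents, and quotients $\{a\}!/\{a+b\}!$ with $b$ linear in the $(u_i,\delta_i)$. Regard such a quotient as a function of $\pi a/n$ and $\hbar$. The coefficient of $\hbar^j$ in its logarithm is a polynomial of degree $j+1$ in $b$. So Lemma~\ref{lem:symbol} applies. The $i$th symbol at $z^0$ is a nonzero multiple of $\chi_0(f_i)$, and \eqref{eq:moments} gives \eqref{eq:conc}.

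The same induction works for the weights of Lemma~\ref{lem:through}. The fixed changes in the factorials belong to $f_0$, and $\beta(j)$ is bounded and unaffected by the translations. This proves \eqref{eq:key}.
\end{proof}

\section{The state integral with insertions}\label{sec:state}

In this section $(M,\cT)$ is a geometric presentation of any hyperbolic link.

\subsection{The quantum trace of peripheral curves}
The next lemma establishes the compatibility anticipated at the end of \cite[Section 5.1]{PR}.

\begin{lem}\label{lem:periph}
Let $\gamma$ be an essential simple closed curve on $\partial M$, with logarithmic holonomy operator $\hat\Gamma$. For every skein $w$, the insertions $\Tr_\cT(\gamma\cdot w)$ and $(e^{\hat\Gamma/2}+e^{-\hat\Gamma/2})\Tr_\cT(w)$ have the same state integral.
\end{lem}

\begin{proof}
If $\gamma_1,\gamma_2$ meet once, with resolutions $\gamma_\pm$, then
\[
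\gamma_1\gamma_2+\gamma_2\gamma_1=(A+A^{-1})(\gamma_++\gamma_-).
\]
By \eqref{eq:UV}, the operators satisfy the same identity. By induction over the Farey tessellation, it suffices to treat three slopes that meet pairwise once. The dual graph of the cusp triangulation contains a theta graph that is a spine of the torus. So we may assume that $\gamma$ is a normal curve visiting each cusp triangle at most once.

In each triangle, $\gamma$ crosses the marking at the corner that it turns around. Put these crossings nearer to the sources than those of $w$. Between two turns in the same direction, $\gamma$ is a corner arc at a source. Between opposite turns, we cut it on a marking into a source arc and a sink arc, as in \cite[Section 5.1]{PR}. The new ends have opposite states, with coefficient $(-A^2)^{\epsilon/2}$ if the sink arc receives $\epsilon$.

Now slide each sink arc up to its sink. These arcs run along the boundary, so the height exchange relation \cite[Lemma 2.4]{Le} has a triangular form. Each end of a corner arc has a \textit{preferred} state, determined by the side of the marking on which the arc lies. Passing another end multiplies by $A^{\pm\epsilon\epsilon'}$, where $\epsilon,\epsilon'$ are the two states. There is at most one further term, in which the moving end changes to its preferred state. An arc with both ends in their preferred states is bad.

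At each point where $\gamma$ was cut, exactly one of the two ends has its preferred state. There are as many such points as arcs. So in a nonzero term each arc has exactly one preferred end, and the further terms do not contribute. Exactly two states of $\gamma$ remain. In them the shape parameters have exponent $\pm1$ according to the direction of the turn. These are the monomials $e^{\pm\hat\Gamma/2}$.

It remains to count powers of $A$. Sliding a sink arc joining $a$ and $b$ past $w$ gives $A^{\pm\epsilon(d_a-d_b)}$. Here $d_a$ is the total state of $w$ on $a$, which is also the degree of its trace in $a$. This is the factor that moves $[ab]^\epsilon$ from the left to the right; the sign is checked when $w$ is itself a sink arc. So all of $\gamma$ acts from the source side.

By \eqref{eq:corner}, each change of turning direction contributes $-A^{\pm1/2}$, and the two signs alternate along $\gamma$. If $\gamma$ crosses a marking twice, its contributions in the two adjacent face suspensions differ from Weyl order by $A^{\epsilon\epsilon'/2}$ and $A^{-\epsilon\epsilon'/2}$. All these factors cancel.
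\end{proof}

\subsection{Properties of the state integral}

\begin{prop}\label{prop:SI}
The functional $\cI$ satisfies the boundary conditions, and is concentrated at one of the two hyperbolic characters.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:periph} and \eqref{eq:UV}, a meridian $\mu_i$ acts by $2\cosh X_i=2$. For a filling, take $\hat\Gamma_m=\fp\hat U_1+\fq\hat V_1$ and $\hat\Gamma_l=\fh\hat U_1+\fs\hat V_1=(\hat U_1+\fs\hat\Gamma_m)/\fq$. After integration by parts these act on the kernel, and
\[
\hat\Gamma_m:\ \kappa_j\mapsto-(2\pi i+j\hbar)\,\kappa_j,\qquad e^{\pm\hat\Gamma_l/2}:\ \kappa_j\mapsto\kappa_{j\pm1}.
\]
So $m$ acts on $\kappa_j-\kappa_{-j}$ by $-A^{2j}-A^{-2j}$, and $l$ sends $\kappa_1-\kappa_{-1}$ to $\kappa_2-\kappa_{-2}$. This proves \eqref{eq:bc}. The amplitude of the kernel is a multiple of $\sinh(\Gamma_l/2)$, which is nonzero at the saddle point. The constant term of $\cI$ is therefore the classical trace there, which is a hyperbolic character.

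For concentration, consider stated tangles in the disjoint union of the face suspensions, with equal total states on markings that are glued. Their traces are Laurent polynomials in the shape parameters, so $\cI$ extends to them. By induction and Lemma~\ref{lem:move}, we may reduce each factor separately to corner arcs, and stack the factors in order. The trace of the union is then a sum of products of monomials, with powers of $A$ bilinear in their exponents.

A monomial multiplies the integrand by factors $e^{aY}\psi_\hbar(Y+b\hbar)/\psi_\hbar(Y)$. In the logarithm of such a factor, the coefficient of $\hbar^j$ has degree at most $j+1$ in $(a,b)$. By Lemma~\ref{lem:symbol}, the amplitude has order at least $k/2$, when the displacement from the saddle point has order $1/2$ and $\hbar$ has order $1$. Formal Gaussian integration preserves this order.
\end{proof}

From now on $\chi$ denotes the constant term of $\cI$. Conjugating all coefficients of the series $\cI(K)$ gives a functional $\overline\cI$, which is concentrated at $\overline\chi$ and satisfies the boundary conditions. The following sign will distinguish the two.

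\begin{lem}\label{lem:sign}
Let $c$ be a longitude of $\cK$, and take an unfilled presentation. Then $\cI(c)=2+\nu\hbar+O(\hbar^2)$ with $\operatorname{Im}\nu\geq0$.
\end{lem}

\begin{proof}
Let $X$ be the variable of this cusp, and write $Z(X;1)=\exp(S(X)/\hbar+\cdots)$. Completeness gives $S'(0)=0$. So $\cI(c)=(Z(\hbar/2;1)+Z(-\hbar/2;1))/Z(0;1)$ has $\nu=S''(0)/4$.

Let $H$ be the Hessian of the potential in $(Y,X)$, and let $v=(dY/dX,1)$ along the saddle points. Then $Hv=(0,S'')$, so $S''=\bar v^{\,T}Hv$. The matrix $\operatorname{Im}H$ is diagonal, with entries $0$ and $\operatorname{Im}\,(e^{Y_j}-1)^{-1}>0$.
\end{proof}

\section{The length conjecture for fully augmented links}\label{sec:proof}

\subsection{The leading order}

\begin{lem}\label{lem:char}
On links in $M_0$, the limit $\chi_0$ is the restriction of $\chi$ or of $\overline\chi$.
\end{lem}

\begin{proof}
By \eqref{eq:conc} with $k=1$, the limit is multiplicative. It takes the value $2$ on the meridian of every edge of $G$. The longitude $c_v$ of a crossing circle inserts $\lambda_{j_v}$ into the sum, so $\chi_0(c_v)=2$.

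If $t=2$, then $M_0$ is a thickened four-holed sphere. Its four boundary curves and the curves $c_1,c_2$ have trace $-2$ under $\chi_0$. They do so under $\chi$ as well, since the crossing discs are totally geodesic. The Fricke relation for the remaining trace coordinate $y$ is $y^2-4y+68=0$. Its roots are conjugate, which settles this case.

Let $t\geq3$. Add $u_e$ strands along each edge $e$ of the triangulation, in a balanced way and with $u_e\geq0$ on the diagonals. By the positive case of \eqref{eq:sum} and the law of sines, the value of $\chi_0$ is $\prod\ell_e^{u_e}$.

Replace $A$, $A^r$ and the $A^{h_v}$ by their limits. Then all light tangles form a commutative algebra, graded by the excess of legs at the clasps, and $\chi_0$ is a character of the part of degree zero. By our choice of diagonals, some balanced $u$ is positive on all of them. Inverting this element makes every edge invertible, and the degrees of the edges generate the grading group. So $\chi_0$ extends to all light tangles, with $\chi_0(e)=\ell_e$.

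Let $p$ be a framed tangent vector in the complement of the bands. Pair arcs from a clasp to $p$ with arcs from $p$ to a clasp, by concatenating them and applying $\chi_0$. Let $E_p$ be the span of the first kind, modulo the kernel of the pairing. Drag a copy of an edge $e$ to $p$. The Kauffman relation between it and a strand through $p$ writes $\ell_e\cdot\mathrm{id}_{E_p}$ as a sum of two operators of rank at most one. The same relation shows that $\chi_0$ of a knot is the trace of its parallel transport on $E_p$. The unknot has value $-2$, so $\dim E_p=2$. We obtain a flat $\mathbb P^1$-bundle.

Each clasp determines a flat section near it, because moving a leg only multiplies by a scalar. An arc pairs to zero with its own reverse, so the values of arcs are determinants of the corresponding vectors, up to scaling the vectors and up to sign.

Let $ijk$ and $ijl$ be adjacent triangles. Choose a passage from one to the other, over or under each band along $ij$. Let $\vartheta$ be the sum of the angles of these bands, with signs according to this choice. The band rule gives, for the arc $kl$ along the passage,
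\[
\chi_0(kl)\,\ell_{ij}=e^{i\vartheta/2}\ell_{ki}\ell_{jl}+e^{-i\vartheta/2}\ell_{kj}\ell_{il},
\]
with one orientation convention for all edges. Up to signs and a common factor, the three terms are those of the Pl\"ucker relation. The two on the right are nonzero, which forces their signs to agree. So the four sections have cross-ratio
\[
-e^{i\vartheta}\,\frac{\ell_{ki}\ell_{jl}}{\ell_{kj}\ell_{il}}.
\]
These are the cross-ratios in the double of $P'$, or else they are all conjugate to them. They determine the projective holonomy, since every loop is a sequence of such passages.

On $M_0$, this holonomy is generated by products of two reflections in white faces, so it is the hyperbolic one. Finally, the meridians of the edges of $G$ generate $H_1(M_0)$, and their values fix the lift to $\mathrm{SL}(2,\mathbb C)$.
\end{proof}

\subsection{Insertions through the crossing discs}\label{sec:discs}
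Suppose that $d$ light strands cross a disc. The loops $c^\circ$ and $c$ commute, and their fusion channels differ by one of $-d,-d+2,\dots,d$. Hence $N_d(c^\circ,c)=0$, where
\[
N_d(-\xi-\xi^{-1},y)=\prod_{s=-d,-d+2,\dots,d}\bigl(y+A^{2s}\xi+A^{-2s}\xi^{-1}\bigr).
\]
Let $R_d(c)$ be the resultant of $G_d(c^\circ)$ and $N_d(c^\circ,c)$ with respect to $c^\circ$. At $A=1$ it is $\pm(c+2)^{d(d+1)}$. As an operator, it is $G_d(c^\circ)$ times a polynomial in $c$ and $c^\circ$. So \eqref{eq:key} remains true with $R_{d_v}(c_v)$ in place of $G_{d_v}(c_v^\circ)$.

Given $w$ and $k$, choose $E_v\in\cO[y]$ divisible by $R_{d_v}$ and congruent to $1$ modulo $(y-2)^{2k}$. This is possible because $R_{d_v}(2)$ is a unit. Write $E(c)=\prod E_v(c_v)$, and define
\[
\widetilde\cJ(w)=\cJ(E(c)\cdot w)\pmod{O(\hbar^k)}.
\]
Each $c_v-2$ is a null factor in $M_0$. By \eqref{eq:key}, the definition is independent of the choices and compatible as $k$ grows. It therefore gives a functional on all of $\Sk(S^3\setminus\cK)$. This functional satisfies \eqref{eq:conc} for null factors in $M_0$, and
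\begin{equation}\label{eq:agree}
\widetilde\cJ=\cJ\quad\text{on }\ \prod_vR_{d_v}(c_v)\cdot w .
\end{equation}

It also satisfies the boundary conditions. Let $\mu$ be a meridian of $\cK$. Choose $E^\circ$ like $E$, but divisible by the $G_{d_v+1}$. Two applications of \eqref{eq:key} give, modulo $O(\hbar^k)$,
\[
\widetilde\cJ(\mu\cdot w)\equiv\cJ\bigl(E(c)\cdot\mu\cdot(E^\circ(c^\circ)\cup w)\bigr)\equiv\cJ\bigl(\mu\cdot(E^\circ(c^\circ)\cup w)\bigr).
\]
The last expression is $2\cJ(E^\circ(c^\circ)\cup w)$. The same two steps without $\mu$ identify it with $2\widetilde\cJ(w)$.

\begin{lem}\label{lem:short}
If $K$ meets only discs of width at most $\sqrt2$, then $\widetilde\cJ(K)=\cJ(K)$ to all orders.
\end{lem}

\begin{proof}
Take $E_v=1$ at the discs that $K$ misses. It suffices to find $C$, depending only on $\cK$ and $K$, with
\[
\cJ\Bigl(\prod p_v(c_v)\cdot K\Bigr)=O(n^{C-k})
\]
whenever the $p_v$ are fixed polynomials at the other discs, one of them divisible by $(y-2)^k$.

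In these boxes, let $\sigma$ twist only the heavy strands. Division by $N_d$ gives
\[
S_r(c)p_v(c)=\sum_{i\le d}F_i(c^\circ)\,c^i.
\]
We regard $c^i$ as part of the light link. Put $\lambda=-2\cos2x$, with $|\operatorname{Im}x|\le1/n$. The roots of $N_d(\lambda,\cdot)$ correspond to points within $O(1/n)$ of $x$, where $S_r=O(n)$. So Cauchy's formula gives $F_i(\lambda)=O(n^C)$. If $(y-2)^k$ divides $p_v$, there is an extra factor $(|x-\pi/2|+1/n)^{2k}$.

By \eqref{eq:loop} and Hermite's interpolation formula, the coefficient of $\Pi_{r-h}$ in $F_i(c^\circ)\sigma^{e_v}$ is, up to a phase,
\[
\frac{n^2}{\{h\}!^2}\oint F_i(\lambda)\,e^{ine_v(x-\pi/2)^2/\pi}\,\frac{\prod_{b<h}(\lambda-\lambda_b)}{\Phi(\lambda)}\,\frac{d\lambda}{2\pi i}.
\]
Here $x$ runs along the polygonal path $0,\ i/n,\ \pi+i/n,\ \pi$. The exponential is even in $x-\pi/2$, hence holomorphic in $\lambda$ inside the contour. It interpolates the twist eigenvalues also when $n$ is replaced by a nearby real number in $A$ and in the exponent. The nodes are then distinct, and the formula follows by continuity.

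On the contour, the exponential is bounded and $|\Phi|=|2\cos nx|^2$ is bounded below. Also
\[
\{h\}!^{-2}\prod_{b<h}|\lambda-\lambda_b|\le n^C\exp\bigl(\tfrac n\pi W(\pi h/n,\operatorname{Re}x)\bigr).
\]
So the estimates of Section~\ref{sec:asym} apply, except that $(\eta_v,x_v)$ now ranges over all of $[0,\pi]^2$. They give $O(n^{C-k})$ provided that $z^0$ is still the only maximum of $\cV$. By \eqref{eq:tangent}, it suffices to show that
\begin{equation}\label{eq:local}
W(\eta,x)+2(\eta-\eta_v^0)\log w_v
\end{equation}
has its only maximum on $[0,\pi]^2$ at $(\eta_v^0,\pi/2)$.

We have $W(\eta,0)=W(\eta,\pi)=0$, and $\partial_xW$ has the sign of $\sin2x\sin2\eta$. For $\eta\le\pi/2$, the maximum in $x$ is at $\pi/2$, and the assertion follows from concavity. For $\eta\geq\pi/2$ we have $W\le0$. If $w_v\le1$ this suffices. If $1\le w_v\le\sqrt2$, then \eqref{eq:local} is at most $\frac{3\pi}4\log2<1.64$, whereas
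\[
W(\eta_v^0,\pi/2)\geq4\Lambda(\pi/4)-\bigl(\arctan\sqrt2-\pi/4\bigr)\log2>1.7 .\qedhere
\]
\end{proof}

\subsection{A proof to all orders}

\begin{thm}\label{thm:main}
Let $\cK$ be a hyperbolic fully augmented link, with any geometric presentation. Let $K$ be a framed link meeting the $v$th crossing disc $d_v$ times.
\begin{enumerate}
\item If $w_v\le\sqrt2$ whenever $d_v>0$, then $\cJ(K)$ has the asymptotic expansion $\cI(K)$.
\item In all cases, the same is true for the skein $\prod_vR_{d_v}(c_v)\cdot K$.
\end{enumerate}
\end{thm}

\begin{proof}
First take an unfilled presentation. Let $\chi'\in\{\chi,\overline\chi\}$ be the character given by Lemma~\ref{lem:char}, and let $\cI'\in\{\cI,\overline\cI\}$ be concentrated at $\chi'$. Let $\mathfrak a\subset\mathcal R$ be generated by the null factors in $M_0$.

The link group is an iterated HNN extension of $\pi_1(M_0)$ along the groups of the crossing discs. These have trivial centralizer in $\mathrm{PSL}(2,\mathbb C)$ under $\chi'$, so the stable letters are determined up to sign. Thus $\chi'$ is the only common zero of $\mathfrak a$ and the $\mu_i-2$.

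Every element of $\mathfrak a^k$ lifts to a sum of unions $f_0\cup\dots\cup f_k$ with $f_1,\dots,f_k$ null in $M_0$. On these, $\widetilde\cJ$ and $\cI'$ are both $O(\hbar^{k/2})$, by Section~\ref{sec:discs} and Proposition~\ref{prop:SI}. Theorem~\ref{thm:unique} gives $\widetilde\cJ=\cI'$.

The skein $2-c_v$ inserts $4\cos^2(\pi(j_v+\frac12)/n)$ into $\sum F$. So $n(2-\cJ(c_v))$ converges to a positive multiple of the second moment of $x_v$ for the Gaussian \eqref{eq:gauss}. The inverse of a complex symmetric matrix with positive definite real part again has positive definite real part. Hence this limit has positive real part. For $\overline\cI$, Lemma~\ref{lem:sign} gives the limit $-2\pi i\bar\nu$, whose real part is at most zero. So $\cI'=\cI$.

Both statements now follow from Lemma~\ref{lem:short} and \eqref{eq:agree}. Theorem~\ref{thm:filled} below, whose proof does not use this section, transfers them to every geometric presentation.
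\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
If $t=2$, then $P$ is the regular ideal octahedron and both widths are $1$.

For an augmented pretzel link with $t$ columns, the white faces are bounded by a ring of $t$ equal circles and two concentric circles of radii $1\pm\sin(\pi/t)$. The apexes are the tangency points within the ring. Sending one of them to infinity shows that the inversive distance between the concentric circles is $2w_v^2-1$. Hence $w_v=1/\cos(\pi/t)$, which is at most $\sqrt2$ for $t\geq4$.
\end{proof}

\begin{rmk}\label{rmk:open}
The identity $\widetilde\cJ=\cI$ holds for every skein. What remains of the conjecture for fully augmented links is to show that $\cJ-\widetilde\cJ$ is negligible for insertions through wide discs. There the function \eqref{eq:local} can be largest in the range $\eta>\pi/2$, and the proof of Lemma~\ref{lem:short} does not apply. We have not obtained the cancellation that would be needed.
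\end{rmk}

\section{The Dehn-filled state integral}\label{sec:filled}

Panitch and Romo conjecture that the quantum trace descends, after a suitable quotient of its target, along the surjection $q_S:\Sk(M)\to\Sk(M(\fp,\fq))$ \cite[Conjecture 7.1]{PR}. We show that its perturbative expectation value descends, and identify the result.

\begin{thm}\label{thm:filled}
Let $\cK$ be a hyperbolic link with an unfilled geometric presentation, whose functional is $\cI_0$. Then the functional of any geometric presentation of $\cK$ is $\cI_0\circ q_S$, where $q_S$ is the identity if there is no filling.
\end{thm}

\begin{proof}
Both saddle points describe the complete structure with the same orientation, so the two functionals have the same projective character. Their constant terms agree on the $\mu_i$ and on $m$, which generate $H_1(M)$, so the lifts agree too. By Proposition~\ref{prop:SI}, both functionals are concentrated at this character and satisfy the boundary conditions. Apply Theorem~\ref{thm:unique} with $\mathfrak a=\ker\chi$.
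\end{proof}

\begin{rmk}\label{rmk:twist}
Consider the twist knots $\cK_p$ with $p\geq6$. In \cite[Theorem 4.7 and Section 6]{PR}, $\cJ(K_b^l)$ is expanded as a saddle point average of the $l$th power of one function, whose value at the saddle point is $\chi(K_b)$. It follows that
\[
\cJ\bigl(K_b^l(K_b-\chi(K_b))^k\bigr)=O(\hbar^{k/2}).
\]
The skein module is spanned by the $\mu^iK_b^l$ \cite{BL}, and twist knots have geometric triangulations \cite{BGP}. Apply Theorem~\ref{thm:unique} with $\mathfrak a=(K_b-\chi(K_b))$, and then Theorem~\ref{thm:filled}. The first-order agreement proved in \cite{PR} thus holds to all orders and for every insertion, with no further computation.
\end{rmk}

\end{document}
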